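# A direct proof of Eremenko's Markov-type inequality for plane continua

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Eremenko's sharp inequality $\operatorname{cap}E\,\sup_E|f'|\le 2^{1/d-1}d^2\sup_E|f|$, where $E$ is a plane continuum and $f$ is a polynomial of degree $d$, and we determine the extremal polynomials. One explicit formula reduces the problem to a polynomial with real zeros, and the minimum principle settles that case. The Eremenko–Lempert theorem, on which the original proof relies, becomes a corollary.

## 1. Introduction

Write $\|f\|_E=\sup_E|f|$, and let $\operatorname{cap}$ denote logarithmic capacity, which equals the transfinite diameter. The Chebyshev polynomial $T_d$ is defined by
$$T_d\Big(\frac{w+w^{-1}}2\Big)=\frac{w^d+w^{-d}}2 .$$
It has leading coefficient $2^{d-1}$, increases on $[1,\infty)$, and satisfies $T_d(1)=1$ and $T_d'(1)=d^2$.

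**Theorem** (Eremenko [3]). *Let $E\subset\mathbb C$ be a continuum and $f$ a polynomial of degree $d\ge1$. Then*
$$\operatorname{cap}E\;\|f'\|_E\le 2^{1/d-1}d^2\,\|f\|_E. \tag{1}$$
*If equality holds and $\|f\|_E=1$, then*
$$f(z)=\alpha T_d(\beta z+\gamma),\qquad |\alpha|=1,\quad\beta\ne0. \tag{2}$$
*Conversely, if $f$ has the form (2), then $\{|f|\le1\}$ is connected, and equality holds for $E=\{|f|\le1\}$.*

Inequality (1) is Theorem 1 of [3]. Taking $E$ to be a component of $\{|f|\le1\}$ gives Theorem 2 of [3], including its equality case.

### Previous work

Pommerenke [6] proved (1) with $e/2$ in place of $2^{1/d-1}$. Eremenko and Lempert [4], answering a question of Erdős, obtained the sharp constant when $E$ is the whole set $\{|f|\le1\}$ and this set is connected.

The only proof for arbitrary continua that I know of is Eremenko's. It uses:

1. a compactness argument producing an extremal pair $(f,E)$;
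2. a quasiconformal deformation of $f$, obtained from the measurable Riemann mapping theorem with holomorphic dependence on parameters;
3. two subharmonicity lemmas for this deformation;
4. a limit in which a critical value tends to infinity, followed by induction on the degree;
5. the Eremenko–Lempert theorem.

A recent refinement for special continua, by Jatar and Ng [5], also uses quasiconformal deformation.

### What is new

The contribution of this note is the proof. Lemma 1 replaces steps 1–4 by an explicit construction. Place the origin at a point of $E$, rotate the zeros of $f$ onto the negative axis, and **truncate their moduli at $R=\max_E|z|$**. Lemma 2 then replaces step 5 by one application of the minimum principle. No compactness argument, deformation or induction is needed, and no Markov-type inequality is assumed.

Rotating zeros onto a ray is a classical device, used for connected level sets in [4]. The new ingredient is the truncation, together with the observation that $\operatorname{cap}E$ still controls the leading coefficient after it. The statement of Lemma 2 is a special case of [4], but we prove it directly. The function $(p+\sqrt{p^2-1})^{1/d}$ in that proof is standard. For related uses of conformal maps in polynomial inequalities, see Dubinin [1, 2].

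### Tools

Beyond basic complex analysis, the proof of (1) uses only Frostman's theorem [7, Theorem 3.3.4], in the following form. A compact set $E$ of capacity $c>0$ carries a probability measure $\mu$, its equilibrium measure, such that
$$U(\zeta):=\int\log|\zeta-z|\,d\mu(z)\ge\log c\qquad\text{for all }\zeta\in\mathbb C. \tag{3}$$
To check sharpness we also use the formula $\operatorname{cap}\{|f|\le1\}=|a|^{-1/d}$ for $f=az^d+\cdots$ [7, Theorem 5.2.5].

## 2. Rotating and truncating the zeros

**Lemma 1.** *Let $E$ be a continuum of capacity $c>0$ containing $0$, and let $R=\max_E|z|$. Suppose that $f(z)=a\prod_{k=1}^d(z-z_k)$, with $a\neq0$, satisfies $\|f\|_E\le1$. Put*
$$\lambda_k=\max\Big(1,\frac{|z_k|}R\Big),\qquad p(x)=|a|\prod_{k=1}^d\big(\lambda_kx+|z_k|\big).$$
*Then:*

*(a) $|f'(0)|\le p'(0)$;*

*(b) all zeros of $p$ lie in $[-R,0]$, and $|p|\le1$ on $[-R,0]$;*

*(c) the leading coefficient $A=|a|\prod_k\lambda_k$ of $p$ satisfies $Ac^d\le1$.*

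*Proof.* (a) Expand both products. Since $\lambda_k\ge1$, each coefficient of $p$ is at least the modulus of the corresponding coefficient of $f$.

(b) The zeros of $p$ are the points $-\min(|z_k|,R)$. Let $0\le r\le R$. Since $E$ is connected, it contains a point $z$ with $|z|=r$. For every $k$,
$$\big||z_k|-\lambda_kr\big|\le\big||z_k|-r\big|\le|z_k-z|.$$
The first inequality is trivial if $|z_k|\le R$. Otherwise it holds because $r\le\lambda_kr\le|z_k|$. Multiplying over $k$ gives $|p(-r)|\le|f(z)|\le1$.

(c) The function $U(\zeta)-\log|\zeta|=\int\log|1-z/\zeta|\,d\mu(z)$ is harmonic for $|\zeta|>R$, including at $\infty$. By (3), its lower limits on the circle $|\zeta|=R$ are at least $\log(c/R)$. The minimum principle gives $U(\zeta)\ge\log(c|\zeta|/R)$ for $|\zeta|>R$. Together with (3), this shows that $U(z_k)\ge\log(c\lambda_k)$ for every $k$. Hence
$$0\ge\int\log|f|\,d\mu=\log|a|+\sum_{k=1}^dU(z_k)\ge\log(Ac^d).\qquad\blacksquare$$

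## 3. Polynomials with real zeros

**Lemma 2.** *Let $p(x)=Ax^d+\cdots$, with $A>0$, have all its zeros in $[-R,0]$, and suppose that $|p|\le1$ on $[-R,0]$. Put $\kappa=\frac12(2A)^{1/d}$. Then*
$$p'(0)\le\kappa d^2 .$$
*If $d\ge2$ and equality holds, then $p(x)=T_d(1+\kappa x)$.*

*Proof.* We write $p=T_d\circ G$ and compare $G(z)$ with $\kappa z$.

**Step 1: the function $G$.** Let $K=\{z\in\mathbb C:p(z)\in[-1,1]\}$. Since $p$ is a branched covering, each $z\in K$ is joined within $K$ to a zero of $p$ by a lift of the segment $[p(z),0]$. All the zeros lie in $[-R,0]\subset K$, so the compact set $K$ is connected. Its complement has no bounded component, since $\operatorname{Im}p$ would vanish on the boundary of such a component and hence inside it. Thus $\Omega=\widehat{\mathbb C}\setminus K$ is a simply connected domain, and $0\notin\Omega$.

On $\mathbb C\setminus K$ let $W=p+\sqrt{p^2-1}$ be the holomorphic branch with $|W|>1$, so that $p=(W+W^{-1})/2$. The function $W/z^d$ is holomorphic and zero-free in $\Omega$, with value $2A$ at $\infty$. Therefore $W$ has a unique holomorphic $d$-th root $\Phi$ with $\Phi(z)\sim2\kappa z$ at $\infty$. Set $G=(\Phi+\Phi^{-1})/2$. Then:

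- $T_d\circ G=p$, and $\kappa z-G(z)$ is holomorphic at $\infty$;
- $\Phi(\bar z)=\overline{\Phi(z)}$ by uniqueness, so $\Phi$ and $G$ are real on $\mathbb R\setminus K$;
- $|\Phi(z)|\to1$, and hence $\operatorname{Im}G(z)\to0$, as $z\to K$.

**Step 2: the minimum principle.** The function $\operatorname{Im}(\kappa z-G(z))$ is harmonic on $\{\operatorname{Im}z>0\}\setminus K$. Its boundary values are $\kappa\operatorname{Im}z\ge0$ at points of $K$, and $0$ on the real axis and at $\infty$. Consequently
$$\operatorname{Im}\big(\kappa z-G(z)\big)\ge0\qquad(\operatorname{Im}z>0,\ z\notin K). \tag{4}$$

**Step 3: the derivative.** The coefficients of $p$ are nonnegative and $p(0)\le1$. So there is a unique $b\ge0$ with $p(b)=1$. Moreover $p'(b)>0$ and $p'(0)\le p'(b)$.

Since $p$ is real and locally injective at $b$, the set $K$ coincides near $b$ with $(-\infty,b]$. On $(b,\infty)$ the function $\Phi$ is real, has modulus greater than $1$, and is positive near $+\infty$. Hence $G>1$ there, and just to the right of $b$ we have $G=S\circ p$, where $S$ is the local inverse of $T_d$ with $S(1)=1$. By the identity theorem, this formula extends $G$ holomorphically to a disc about $b$, with
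$$G(b)=1,\qquad G'(b)=p'(b)/d^2 .$$

Put $H(z)=\kappa z-G(z)$. If $H$ is not constant, write $H(z)=H(b)+h(z-b)^m+\cdots$ with $m\ge1$ and $h\ne0$. All the coefficients are real. Putting $z=b+\varepsilon e^{i\theta}$ in (4) and letting $\varepsilon\to0$ gives $h\sin m\theta\ge0$ for $0<\theta<\pi$. This forces $m=1$ and $h>0$, that is, $p'(b)<\kappa d^2$.

If $H$ is constant, then $p(z)=T_d(1+\kappa(z-b))$ and $p'(b)=\kappa d^2$.

In both cases $p'(0)\le p'(b)\le\kappa d^2$. For $d\ge2$ the derivative $p'$ is strictly increasing on $[0,\infty)$, so $p'(0)=\kappa d^2$ requires that $b=0$ and that $H$ be constant. $\blacksquare$

## 4. Proof of the Theorem

**The inequality.** We may assume that $c=\operatorname{cap}E>0$ and $\|f\|_E=1$. After a translation, $0\in E$ and $\|f'\|_E=|f'(0)|$. Let $p$ be the polynomial of Lemma 1. The two lemmas give
$$c\,|f'(0)|\le c\,p'(0)\le 2^{1/d-1}d^2\,(Ac^d)^{1/d}\le2^{1/d-1}d^2. \tag{5}$$
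This is (1).

**Equality implies (2).** Every polynomial of degree $1$ has the form (2), so let $d\ge2$. Equality in (1) forces equality throughout (5). By Lemma 2, $p(x)=T_d(1+\kappa x)$. In particular $|f(0)|=p(0)=1$, so no $z_k$ is zero, and the equality $|f'(0)|=p'(0)$ reads
$$\Big|\sum_{k=1}^d\frac1{z_k}\Big|=\sum_{k=1}^d\frac{\lambda_k}{|z_k|}.$$
Hence every $\lambda_k$ equals $1$, and all the $z_k$ lie on one ray from the origin, say $z_k=-\omega|z_k|$ with $|\omega|=1$. Therefore
$$f(z)=f(0)\,p(z/\omega)=f(0)\,T_d(1+\kappa z/\omega),$$
which has the form (2).

**Sharpness.** By affine invariance it suffices to take $f=T_d$ and $E=\{|T_d|\le1\}$. As in Step 1 above, each point of $E$ is joined within $E$ to a zero of $T_d$. These zeros lie in $[-1,1]\subset E$, so $E$ is connected. We have $\operatorname{cap}E=2^{1/d-1}$, $\|T_d\|_E=1$ and $\|T_d'\|_E\ge T_d'(1)=d^2$. Thus equality holds in (1). $\blacksquare$

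## 5. Remarks

**The Eremenko–Lempert theorem.** If $f$ is monic and $E=\{|f|\le1\}$ is connected, then $\operatorname{cap}E=1$. So (1) gives $\|f'\|_E\le2^{1/d-1}d^2$, which is the theorem of [4].

**A growth estimate.** The same proof shows that, for every continuum $E$ of positive capacity and every $z\in\mathbb C$,
$$|f(z)|\le\|f\|_E\;T_d\Big(1+2^{1/d-1}\,\frac{\operatorname{dist}(z,E)}{\operatorname{cap}E}\Big).$$
Indeed, normalize $\|f\|_E=1$, place the origin at a point of $E$ nearest to $z$, and keep the notation of the two lemmas. The left side of (4) vanishes on $(b,\infty)$, so its upward normal derivative $\kappa-G'$ is nonnegative there. Hence $1\le G(b+t)\le1+\kappa t$ for $t\ge0$. The coefficient comparison in Lemma 1 now gives
$$|f(z)|\le p(|z|)\le p(b+|z|)=T_d\big(G(b+|z|)\big)\le T_d(1+\kappa|z|),$$
and $\kappa\le2^{1/d-1}/\operatorname{cap}E$ by Lemma 1(c).
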